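\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}
\title{A proof of chaotic chatter in high-speed regenerative cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the standard one degree of freedom model of regenerative turning has chaotic vibrations. The model includes the power-law cutting force, contact loss and the full memory of the machined surface. It uses neither a prescribed surface profile nor a restitution law. For any natural frequency and damping, at high spindle speed and in an interval of chip widths, there are motions in which the tool cuts for about one revolution and then stays out of contact for many. The numbers of revolutions between the cuts can be prescribed arbitrarily within a range, so the system contains a full shift and has positive topological entropy. We also prove a criterion for the global stability of steady cutting. Together the two results show that, with positive damping and at high speed, the chip width at which chaos first occurs is of the order of the squared spindle speed.
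\end{abstract}
\end{frontmatter}

\section{Introduction}

Chatter damages the machined surface and limits the rate at which material can be removed. Its main source is regeneration: the tool cuts a surface that it shaped itself in earlier revolutions \cite{Ste01}. Vibrations large enough to break the contact may become irregular. Litak \cite{Lit02} observed this numerically in a model where the previous surface is a prescribed harmonic wave and the velocity jumps at impacts according to a restitution law. He identified these impacts as the cause of chaos. Later simulations used a true delay and kept the restitution law \cite{Lit12}.

Another line of work keeps track of the material left uncut during contact loss, the multiple regenerative effect \cite{Tlu81}. This model needs no impact law, and its chaotic motions have been studied numerically \cite{Wah08,Dom11}. The closest analytical result known to us is that of Szalai, St\'ep\'an and Hogan \cite{Sza04}, who demonstrated chaos in a finite-dimensional map approximating highly interrupted milling. For the turning model itself, whose state contains the whole surface profile, we know of no proof of chaos.

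Here we give such a proof and locate the onset of chaos at high speed up to a constant factor. The stretching mechanism is that of the bouncing ball \cite{Hol82}, and we continue symbolic sequences from a singular limit, as Aubry and Abramovici did for the standard map \cite{Aub90}. The new difficulty is that the ball carves its own table. We overcome it by finding an exact self-reproducing cut and showing that errors in its shape decay from one cut to the next.

\section{The model of a cutting process}

We use the notation of \cite{Lit02}. The displacement $y$ of the workpiece obeys
\begin{equation}\label{model}
\ddot y+2n\dot y+p^2y=\frac{Kw}{m}\bigl(F(h)-F(h_0)\bigr),\qquad F(h)=h_+^{\alpha},
\end{equation}
where $h_\pm=\max(\pm h,0)$. Here $p>0$ is the natural frequency, $n\ge0$ the damping, $m$ the mass, $K$ the cutting resistance, $w$ the chip width and $h_0>0$ the nominal cutting depth. The usual exponent is $\alpha=3/4$, and we allow any $0<\alpha<1$. As in \cite{Lit02,Lit12}, the cutting velocity is assumed to exceed $|\dot y|$, so the friction force does not change sign.

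Let $T$ be the period of revolution. The actual depth $h$ and the surface $s$ left behind the tool satisfy \cite{Wah08,Dom11}
\begin{equation}\label{surf}
h(t)=h_0-y(t)+s(t-T),\qquad s(t)=\min\{y(t),\,s(t-T)+h_0\}.
\end{equation}
Thus $s=y$ in contact, while out of contact the old surface survives and advances by the feed. Initial data consist of $y(0)$, $\dot y(0)$ and a continuous profile $s$ on $[-T,0]$ compatible with (\ref{surf}). For solutions bounded on the whole time axis, (\ref{surf}) is equivalent to
\begin{equation}\label{multi}
h(t)=\min_{j\ge1}\{jh_0+y(t-jT)\}-y(t).
\end{equation}
The system is autonomous and the velocity is continuous. We measure the chip width by the dimensionless number
\begin{equation}
W=Kw\,h_0^{\alpha-1}T^2/m .
\end{equation}

\section{Analytical results}

We need two constants that depend only on $\alpha$. For $0\le c\le2$ put
\[
P(c)=V^2+\frac{2}{1+\alpha}\bigl[2^{1+\alpha}-c^{1+\alpha}-(2-c)^{1+\alpha}\bigr]\ \ge V^2,
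\]
and define $V>0$ and $\ell$ by
\begin{equation}\label{Vl}
V=\int_0^2\frac{c^\alpha\,dc}{\sqrt{P(c)}},\qquad \ell=\int_0^2\frac{dc}{\sqrt{P(c)}} .
\end{equation}
The first integral is positive and decreases with $V$, so $V$ exists and is unique. The number
\[
N=\bigl(W/4\ell^2\bigr)^{1/(1-\alpha)}
\]
will be approximately the number of revolutions between cuts.

\begin{thm}\label{chaos}
There is $\delta>0$, depending only on $\alpha$, with the following property. Suppose that
\begin{equation}\label{region}
N\ge2/\delta,\qquad pTN\le3,\qquad nTN\le\delta,
\end{equation}
and let $Q$ be the set of integers $q$ with $|q+\frac12-N|\le\delta N$. To every sequence $\mathbf q=(q_k)\in Q^{\mathbb Z}$ there correspond a solution $y_{\mathbf q}$ of (\ref{model}), (\ref{surf}), bounded on $\mathbb R$, and times $t_k$, with $t_0=0$, such that:

(a) The tool cuts exactly during a sequence of intervals $I_k\ni t_k$, and
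\[
\bigl||I_k|-T\bigr|\le T/10,\qquad \bigl|t_k-t_{k-1}-(q_k+\tfrac12)T\bigr|\le T/10 .
\]

(b) The time translates of these solutions form a compact set $\Lambda\subset C^1_{\rm loc}(\mathbb R)$. Time translation on $\Lambda$ is topologically conjugate to a suspension of the full shift on $Q$, and
\[
h_{\rm top}(\Lambda)\ge\frac{\ln(2\delta N-1)}{2NT}>0 .
\]

(c) Each solution in $\Lambda$ is uniquely determined by its past.
\end{thm}

In particular $\Lambda$ has a dense orbit and a dense set of periodic orbits. For any given $p$ and $n$, the region (\ref{region}) has nonempty interior once $T$ is small. For $\alpha=3/4$ it reads $c_1T^{-2}\le w\le c_2T^{-9/4}$, with $c_1,c_2>0$ independent of $T$. The next theorem shows that the order of the lower limit cannot be improved.

\begin{thm}\label{stable}
Let $n>0$ and
\[
\Gamma=\sup_{\omega\in\mathbb R}\ {\rm Re}\,\frac{e^{-i\omega}-1}{p^2T^2-\omega^2+2inT\omega}.
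\]
If $W\Gamma<1$, then $y\to0$, $\dot y\to0$ and $h\to h_0$ for all initial data. For fixed $p$ and $n$, $\Gamma\le\frac12+O(T)$ as $T\to0$.
\end{thm}

When all solutions tend to the steady cut, it carries the only invariant probability measure, and the entropy is zero. Let $W_c$ be the infimum of those $W$ for which some compact invariant set of solutions has positive entropy. For fixed $p,n>0$ and small $T$, the two theorems give
\begin{equation}\label{onset}
2-O(T)\le W_c\le4\ell^2(2/\delta)^{1-\alpha}.
\end{equation}

We now prove Theorem \ref{chaos}, and then Theorem \ref{stable}. In the first proof, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$.

\medskip\noindent{\it Scaling.}
Take $T/2\ell$ as the unit of time and $Nh_0$ as the unit of length. Let $Y$ be the rescaled value of $y+Kwh_0^\alpha/(mp^2)$, and put
\[
\varepsilon=\frac1{2\ell N},\qquad \mu=pTN,\qquad \nu=2nTN,\qquad x=Y-\varepsilon t .
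\]
Equations (\ref{model}) and (\ref{multi}) become
\begin{equation}\label{scaled}
\ddot Y+\varepsilon\nu\dot Y+\varepsilon^2\mu^2Y=F(h),\qquad h(t)=\min_{j\ge1}x(t-2j\ell)-x(t).
\end{equation}
By (\ref{region}), $0<\mu\le3$ and $\varepsilon,\nu=O(\delta)$.

\medskip\noindent{\it A self-reproducing cut.}
Solve $\dot c=-\sqrt{P(c)}$ with $c(0)=2$. By (\ref{Vl}) and the symmetry of $P$, the function $c$ decreases to $0$ on $[0,\ell]$, and
\[
c(\ell-t)=2-c(t),\qquad \ddot c=F(2-c)-F(c),\qquad \dot c(0)=-V .
\]
Define an even function $X$ by $X(0)=\dot X(0)=0$, with $\ddot X=F(c(|t|))$ for $|t|\le\ell$ and $\ddot X=0$ otherwise. By (\ref{Vl}), $\dot X(\ell)=V$. We have
\begin{equation}\label{profile}
c(t)=1+X(\ell-t)-X(t),\qquad 0\le t\le\ell,
\end{equation}
because the two sides have the same second derivative, the same slope at $0$ and the same value at $\ell/2$.

Hence $X(\ell)=1$. Convexity gives $X(t)<Vt$ for $t>0$, so $V\ell>1$ and $X(3\ell)>3$. Equation (\ref{profile}) says that the cut $X$ is produced by a surface of the same shape, raised by $1$ and turned through half a revolution.

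Put $L=3\ell$, $J=[-L,L]$ and $\psi=\dot X$. Let $a(t)=F'(c(|t|))$ for $|t|<\ell$, and $a(t)=0$ otherwise. The function $a$ is even and increases on $[0,\ell)$. It is integrable because $|\dot c|\ge V$. Write $\tilde\phi(t)=\phi(\ell-t)$. From (\ref{profile}), $\dot\psi=F(c)=ac/\alpha$ and the concavity of $\psi$, we obtain on $[0,\ell)$
\begin{equation}\label{psi}
\ddot\psi=-a(\psi+\tilde\psi),\qquad
\frac{d}{dt}\frac{\dot\psi}{a}=-\frac{\psi+\tilde\psi}{\alpha},\qquad
\frac{Vt}{\ell}\le\psi\le F(2)t .
\end{equation}

\medskip\noindent{\it Equations for a sequence of cuts.}
Fix $\mathbf q$ and put $\theta_k=(q_k+\frac12)/N-1$, so that $|\theta_k|\le\delta$. Let $\chi=\tan(\mu/2)/\mu$, which lies in $[\frac12,5]$. We seek a solution such that, for $t\in J$,
\begin{gather*}
x(t_k+t)=z_k+X_k(t),\qquad X_k=X+\eta_k,\\
t_k-t_{k-1}=(2q_k+1)\ell+b_k,\qquad z_{k-1}-z_k=1+e_k,\\
\varepsilon\mu^2Y(t_k)=\gamma_k=(V+g_k)/\chi .
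\end{gather*}
Here $\eta_k$ belongs to $E=\{\eta\in C^1(J):\eta(0)=\dot\eta(0)=0\}$. The unknown is $u=(\eta_k,b_k,e_k,g_k)_{k\in\mathbb Z}$, an element of $\ell^\infty(E\times\mathbb R^3)$. We call $t_k+J$ the $k$th window, and the gap preceding it the $k$th flight.

Since $Y(t_k)=z_k+\varepsilon t_k$, these definitions are consistent if
\begin{equation}\label{slow}
(g_k-g_{k-1})/\rho+e_k=\theta_k+\varepsilon b_k,\qquad \rho=\varepsilon\mu^2\chi .
\end{equation}

Extend each $X_k$ beyond $J$ by its tangent lines. In the $k$th window we provisionally replace $h$ by $H_k=\min_{i,j}H_k^{ij}$, where
\[
H_k^{ij}(t)=z_{k-i}-z_k+X_{k-i}\Bigl(t-j\ell+\sum_{l=0}^{i-1}b_{k-l}\Bigr)-X_k(t).
\]
The minimum is over $i\in\{0,1,2\}$ and $|j|\le6$ with $j\equiv i \pmod 2$, and with $j>0$ when $i=0$. It accounts for the two previous cuts and for the current one. The equation of motion on $J$ is then
\begin{equation}\label{window}
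\ddot X_k=F(H_k)-\varepsilon\bigl[\nu(\dot X_k+\varepsilon)+\gamma_k+\varepsilon\mu^2(X_k+\varepsilon t)\bigr].
\end{equation}

In the $k$th flight we provisionally set the cutting force to zero and write
\[
Y(t_{k-1}+L+\sigma/\varepsilon)=Y(t_{k-1}+L)+Z_k(\sigma)/\varepsilon ,\qquad 0\le\sigma\le\tau_k,
\]
where $\tau_k=1+\theta_k+\varepsilon(b_k-2L)$. Then
\begin{gather*}
Z_k''+\nu Z_k'+\mu^2Z_k=-\gamma_{k-1}-\varepsilon\mu^2\bigl(X_{k-1}(L)+\varepsilon L\bigr),\\
Z_k(0)=0,\qquad Z_k(\tau_k)=\varepsilon\bigl[\tau_k-1-e_k+X_k(-L)-X_{k-1}(L)\bigr].
\end{gather*}
For small $\delta$ and $\|u\|\le1$ we have $\mu\tau_k<\pi$. This boundary value problem therefore has a unique solution, which is smooth in all its data, including $\mu\in[0,3]$. When $\varepsilon=\nu=\theta_k=0$,
\begin{equation}\label{flight}
Z_k''=-\gamma_{k-1}\frac{\cos\mu(\sigma-\frac12)}{\cos(\mu/2)},\qquad Z_k'(0)=-Z_k'(1)=V+g_{k-1}.
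\end{equation}
The velocity is continuous at the ends of the windows if
\begin{equation}\label{match}
\dot X_k(L)+\varepsilon=Z_{k+1}'(0),\qquad \dot X_k(-L)+\varepsilon=Z_k'(\tau_k).
\end{equation}

We solve (\ref{slow}), (\ref{window}) and (\ref{match}) first. Afterwards we justify the two provisional replacements.

\medskip\noindent{\it The linear problem.}
Put $(\mathcal R\phi)(t)=\phi(t-\ell\,{\rm sgn}\,t)$. The following lemma expresses the decay of errors in the shape of a cut.

\begin{lem}\label{shape}
The problem $\ddot\eta+a\eta=f$ on $J$, with $\dot\eta(\pm L)$ given, has a unique solution for each $f\in L^1(J)$. The solution depends boundedly on the data in the norm of $C^1(J)$. Let $\mathcal A\phi$ be the solution with $f=a\mathcal R\phi$ and $\dot\eta(\pm L)=0$. Then $\mathcal A1=1$, $\mathcal A\psi=\psi$, and for some $\vartheta<1$
\[
{\rm dist}_{C^1}\bigl(\mathcal A^j\phi,\ {\rm span}\{1,\psi\}\bigr)\le C\vartheta^j\|\phi\|_{C^1}.
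\]
\end{lem}

\begin{pf}
The constant $1$ solves the problem with $\phi=1$. By (\ref{psi}) and $\dot\psi(\pm L)=0$, the function $\psi$ solves it with $\phi=\psi$. The problem preserves parity, and $\dot\eta$ is constant on $[\ell,L]$. So it suffices to consider odd and even pairs $\eta,\phi\in C^1$ on $[0,\ell]$.

For an odd pair,
\[
\eta(t)=\int_0^\ell\min(t,t')\,a(t')\bigl(\eta+\tilde\phi\bigr)(t')\,dt' .
\]
The same identity holds with $\eta=\phi=\psi$. Hence $\eta(t)/\psi(t)$ is a weighted mean of values of the bounded functions $\eta/\psi$ and $\phi/\psi$. By (\ref{psi}) and $\min(t,t')\ge tt'/\ell$, the weight of $(\phi/\psi)(\ell-t')$ is at least
\[
\frac{t'a(t')\psi(\ell-t')}{\ell F(2)} .
\]
This lower bound does not depend on $t$, and its integral is a number $\kappa\in(0,1)$.

It follows first that $\sup|\eta/\psi|\le\sup|\phi/\psi|$. Subtracting a multiple of $\psi$ from both functions, we see that $\eta/\psi$ lies between the infimum and the supremum of $\phi/\psi$. The means at any two times share a part of weight $\kappa$, so, as in Doeblin's argument for Markov chains,
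\begin{equation}\label{odd}
{\rm osc}(\eta/\psi)\le(1-\kappa)\,{\rm osc}(\phi/\psi).
\end{equation}

For an even pair put $\xi=\dot\eta$ and $\varphi=\dot\phi$. For later use we allow $\xi(\ell)=v$. Differentiating $\dot\xi/a=\tilde\phi-\eta$ and using $\xi(0)=0$, we obtain
\begin{equation}\label{even}
\xi=v\,\frac{A}{A(\ell)}+\mathcal G(\xi+\tilde\varphi),\qquad A(t)=\int_0^ta .
\end{equation}
Here $\mathcal G$ is the Dirichlet Green operator of $-\frac d{dt}\frac1a\frac d{dt}$ on $[0,\ell]$. Its kernel
\[
A(\min(t,t'))\,\bigl[A(\ell)-A(\max(t,t'))\bigr]/A(\ell)
\]
is nonnegative. By (\ref{psi}), $\psi=VA/A(\ell)+\alpha^{-1}\mathcal G(\psi+\tilde\psi)$. Therefore
\begin{equation}\label{super}
\mathcal G(\psi+\tilde\psi)\le\alpha\psi .
\end{equation}

Put $\|\xi\|_*=\sup|\xi|/\psi$. This is finite because $\dot\xi$ is bounded near $0$. For $v=0$, (\ref{even}) and (\ref{super}) give $\|\xi\|_*\le\alpha\max(\|\xi\|_*,\|\varphi\|_*)$, that is,
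\begin{equation}\label{evenc}
\|\dot\eta\|_*\le\alpha\|\dot\phi\|_* .
\end{equation}

Now take $\phi=0$. In the odd case $\eta=0$. In the even case $\eta$ is constant, and $a\eta=0$ forces $\eta=0$. The Fredholm alternative gives unique solvability and boundedness.

Finally, $\mathcal A$ is bounded from $C[-\ell,\ell]$ to $C^1(J)$, and $\|\frac{d}{dt}\mathcal A\phi\|_*\le C\|\phi\|_{C^1}$ for even $\phi$. Iterating (\ref{odd}) and (\ref{evenc}) proves the estimate with $\vartheta=\max(\alpha,1-\kappa)$. \qed
\end{pf}

The linear part of our equations is the operator $\mathcal Lu=(f_k,v_k^+,v_k^-,v_k^0)_k$, where
\begin{gather*}
f_k=\ddot\eta_k+a\eta_k-a\mathcal R(\eta_{k-1}+e_k+b_k\psi),\\
v_k^+=\dot\eta_k(L)-g_k,\qquad v_k^-=\dot\eta_k(-L)+g_{k-1},\\
v_k^0=(g_k-g_{k-1})/\rho+e_k .
\end{gather*}

\begin{lem}\label{inverse}
For all small $\rho>0$ the operator $\mathcal L$ has an inverse from $\ell^\infty(L^1(J)\times\mathbb R^3)$ to $\ell^\infty(E\times\mathbb R^3)$, bounded independently of $\rho$.
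\end{lem}

\begin{pf}
First regard $g$ as given. The first three equations say that
\[
\eta_k=\mathcal A\eta_{k-1}+e_k+b_k\psi+\zeta_k ,
\]
where $\zeta_k$ solves the problem of Lemma \ref{shape} with force $f_k$ and end slopes $g_k+v_k^+$ and $-g_{k-1}+v_k^-$.

Since $\psi(0)=0$ and $\dot\psi(0)\ne0$, we have $C^1(J)=E\oplus{\rm span}\{1,\psi\}$. Let $\Pi$ be the corresponding projection onto $E$. Then $(\Pi\mathcal A)^j=\Pi\mathcal A^j$, so by Lemma \ref{shape} the unique bounded solution is
\[
\eta_k=\sum_{j\ge0}\Pi\mathcal A^j\zeta_{k-j}.
\]
The numbers $e_k$ and $b_k$ are bounded linear functionals of $\mathcal A\eta_{k-1}+\zeta_k$. In particular,
\[
e_k=\sum_{j\ge0}\lambda_jg_{k-j}+e_k^0,\qquad |\lambda_j|\le C\vartheta^j ,
\]
where $e^0$ depends boundedly on $(f,v^\pm)$ alone.

We claim that $\lambda=\sum\lambda_j$ is positive. Take $g\equiv1$ and $f=v^\pm=0$, so that $e_k=\lambda$. By uniqueness and reflection symmetry, $\eta_k=\eta$ is even and independent of $k$, and $b_k=0$. Equation (\ref{even}) becomes $\xi=A/A(\ell)+\mathcal G(\xi+\tilde\xi)$. By (\ref{super}) its Neumann series converges in $\|\cdot\|_*$, so $\xi=\dot\eta\ge0$ on $[0,\ell]$. As $a$ is increasing,
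\[
1=\int_0^\ell\ddot\eta=\lambda A(\ell)+\int_0^{\ell/2}(a-\tilde a)(\tilde\eta-\eta)\le\lambda A(\ell),
\]
which proves the claim.

Let $(Sg)_k=g_{k-1}$. We can write $\sum\lambda_jS^j=\lambda+(1-S)B$ with $\|B\|\le\sum j|\lambda_j|$. The last equation becomes
\[
\bigl[\rho^{-1}(1-S)+\lambda+(1-S)B\bigr]g=v^0-e^0 .
\]
The operator
\[
\mathcal K=\bigl[\rho^{-1}(1-S)+\lambda\bigr]^{-1}=\rho\sum_{j\ge0}(1+\rho\lambda)^{-j-1}S^j
\]
has norm $1/\lambda$. Also $\mathcal K(1-S)=\rho(1-\lambda\mathcal K)$ has norm at most $2\rho$. For $4\rho\|B\|\le1$ there is thus a unique solution $g$, and $\|g\|\le2\lambda^{-1}\|v^0-e^0\|$. \qed
\end{pf}

\medskip\noindent{\it The nonlinear problem.}
The force has an infinite slope at $h=0$, and $H_k$ is a minimum of several functions. The next lemma shows that linearization is nevertheless valid.

\begin{lem}\label{rem}
Let
\[
\Phi_k(u)=F(H_k)-\ddot X-a\bigl[\mathcal R(\eta_{k-1}+e_k+b_k\psi)-\eta_k\bigr].
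\]
Then $\Phi(0)=0$. The Lipschitz constant of $\Phi$, as a map from the ball $\|u\|\le r$ into $\ell^\infty(L^1(J))$, tends to $0$ with $r$.
\end{lem}

\begin{pf}
At $u=0$ we have $H^{ij}=i+X(t-j\ell)-X(t)$. From (\ref{profile}) and the inequality $X(t)<Vt$ for $t>0$, we obtain three facts.
\begin{itemize}
\item For $0<|t|<\ell$, the minimum is $H=c(|t|)$ and is attained only by $(i,j)=(1,{\rm sgn}\,t)$.
\item For $\ell<|t|\le L$, we have $H\le1+X(|t|-\ell)-X(t)<0$.
\item At $t=-\ell$, the minimum $0$ is attained only by $(1,-1)$, with slope $V$. At $t=\ell$, it is attained only by $(1,1)$ and $(0,2)$, with slopes $-V$ and $-2V$.
\end{itemize}
In particular $\Phi(0)=0$.

Let $D$ be the $d$-neighbourhood of $\{0,\pm\ell\}$. For small $d$ and $r$, we have $H_k\ge1$ near $0$. Near each of $\pm\ell$, the function $H_k$ is monotone with slope at least $V/2$ in modulus. Hence
\[
\int_D\bigl(|H_k|^{\alpha-1}+a\bigr)\,dt\le Cd^\alpha .
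\]
The functions $H_k$ are Lipschitz in $u$ in the supremum norm. Concavity of $F$ on $[0,\infty)$ gives
\begin{equation}\label{secant}
|F(h)-F(h')|\le|h|^{\alpha-1}|h-h'|\qquad(h\ne0,\ h'\in\mathbb R).
\end{equation}
So $D$ contributes at most $Cd^\alpha$ to the Lipschitz constant.

Now fix $d$ and let $r$ be small. At a point of $J\setminus D$ there are two possibilities. Either $H_k<0$ and $\Phi_k=0$, or $H_k=H_k^{1,{\rm sgn}\,t}$ is bounded away from $0$. On the second set $F(H_k)$ is a $C^1$ function of $u$ in the supremum norm, because $(X,b)\mapsto X(\cdot+b)$ is $C^1$ from $C^1\times\mathbb R$ to $C^0$. Its derivative at $u=0$ is the linear term subtracted in $\Phi_k$. The contribution of $J\setminus D$ therefore tends to $0$ with $r$. Since $d$ is arbitrary, the lemma follows. \qed
\end{pf}

\medskip\noindent{\it Proof of Theorem \ref{chaos}.}
Equations (\ref{window}), (\ref{match}) and (\ref{slow}) have the form
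\[
\mathcal Lu=(\Phi(u),0,0,0)+\mathcal N(u).
\]
Each component of $\mathcal N$ is smooth in the unknowns and in $\varepsilon$, $\nu$, $\theta_k$, $\theta_{k+1}$ and $\mu\in[0,3]$. By (\ref{flight}), $\mathcal N$ vanishes identically when $\varepsilon=\nu=0$ and $\theta\equiv0$. Thus $\mathcal N$ and its Lipschitz constant are $O(\delta)$ on the unit ball. Also $\rho=O(\delta)$.

Using Lemmas \ref{inverse} and \ref{rem}, choose $r\le1$ so that $\mathcal L^{-1}(\Phi,0,0,0)$ has Lipschitz constant at most $1/4$ on $\|u\|\le r$. For small $\delta$ the contraction principle then gives a unique solution in this ball, and $\|u\|=O(\delta)$. Set $t_0=0$ and $z_0=\gamma_0/(\varepsilon\mu^2)$. The windows and flights join to form a bounded $C^1$ function $Y$ on $\mathbb R$.

We check that $Y$ solves (\ref{scaled}) with the true depth $h$. By (\ref{flight}), $x$ is strictly concave in every flight when $\delta$ is small. Since $X(\pm L)>3$, it follows that
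\begin{equation}\label{high}
x\ge z_k+3-O(\delta)
\end{equation}
in the $k$th flight and in all earlier flights. The same bound holds in all windows up to the $(k-3)$rd. It also holds on the tangent extensions of $z_{k-i}+X_{k-i}$ for $i=0,1,2$.

On the other hand, $x\le z_k+2+O(\delta)$ on $[t_{k-1}-\ell,t_{k-1}+\ell]$, and this interval covers a whole revolution. So for every $t\ge t_{k-1}+L$,
\[
\min_{j\ge1}x(t-2j\ell)\le z_k+2+O(\delta).
\]
Consequently $h<0$ in the $k$th flight. In the $k$th window, no point satisfying (\ref{high}) can attain the minimum, either in $h$ or in $H_k$. The remaining points are the same in both minima. Hence $h(t_k+t)=H_k(t)$, and $Y$ is a true solution.

Statement (a) follows from $b_k=O(\delta)$ and from the description of $H_k$ in the proof of Lemma \ref{rem}. That description also shows that $|h|^{\alpha-1}$ is locally integrable in time. Then (\ref{multi}), (\ref{secant}) and Gronwall's inequality give (c).

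For (b), note that the $\ddot X_k$ are uniformly bounded. The solutions $u(\mathbf q)$ therefore form a precompact set in the product topology. If $\mathbf q^{(l)}\to\mathbf q$, every limit point of $u(\mathbf q^{(l)})$ solves the equations for $\mathbf q$ and lies in the ball. By uniqueness, $u(\mathbf q)$ and hence $y_{\mathbf q}$ are continuous in $\mathbf q$. Uniqueness also shows that shifting $\mathbf q$ by one place translates $y_{\mathbf q}$ by $t_1$. We obtain a continuous equivariant map from the suspension with roof function $t_1(\mathbf q)$ onto $\Lambda$.

In the $k$th window, $\dot X_k=\psi+O(\delta)$ can vanish only near $0$, where $\ddot X_k>0$. In the flights $x$ is strictly concave. So the $t_k$ are exactly the local minima of $x$, and by (a) they determine $\mathbf q$. The map is thus injective, and it is a conjugacy by compactness.

In the original units the roof is at most $2NT$, and $|Q|\ge2\delta N-1\ge3$. Abramov's formula for the entropy of a suspension, applied to the uniform Bernoulli measure, gives the bound in (b). \qed

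\medskip\noindent{\it Proof of Theorem \ref{stable}.}
We use the argument of the circle criterion \cite{Zam66}, after showing that surface memory preserves the required sector inequality in integrated form. Take $T$ and $h_0$ as units, and put
\[
f=F(h)-1,\qquad \Delta(t)=y(t-1)-y(t).
\]
On $[-1,0)$ set $y=s$ and $h_-=0$. By (\ref{surf}), $s=y-h_-$, so
\begin{equation}\label{delta}
\Delta(t)=h(t)-1+h_-(t-1).
\end{equation}
We have $f\ge-1$, with equality where $h_->0$. Moreover $f\,(h_+-1)\ge f^2$, because $\alpha<1$. Therefore
\[
f\Delta\ge f^2+h_-(t)-h_-(t-1),\qquad\text{and so}\qquad \int_0^\tau f\Delta\ge\int_0^\tau f^2
\]
for every $\tau>0$.

Since $\ddot y+2nT\dot y+p^2T^2y=Wf$, the function $\Delta$ is the sum of the causal response to $Wf$ and a term $\Delta_0\in L^2(0,\infty)$ due to the initial data. Apply Plancherel's theorem to $f$ truncated at $\tau$. With norms taken in $L^2(0,\tau)$, this gives
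\[
\|f\|^2\le\int_0^\tau f\Delta\le W\Gamma\|f\|^2+\|\Delta_0\|\,\|f\| .
\]
If $W\Gamma<1$, then $f\in L^2(0,\infty)$. Hence $y$, $\dot y$ and $\Delta$ tend to $0$. Once $|\Delta|\le\frac12$, (\ref{delta}) gives $h_-(t)\le(h_-(t-1)-\frac12)_+$. So $h_-$ eventually vanishes, and $h\to1$.

It remains to estimate $\Gamma$. Put $D_1=\omega^2-p^2T^2$ and $D_2=2nT\omega$. The real part in the definition of $\Gamma$ is the even function
\[
R(\omega)=\frac{D_1(1-\cos\omega)-D_2\sin\omega}{D_1^2+D_2^2},\qquad R(0)=0 .
\]
For $0<\omega\le\pi/2$, positivity of $R$ requires $D_1>D_2\cot(\omega/2)\ge\pi nT$. In that case
\[
R\le\frac{\omega^2}{2D_1}\le\frac12+\frac{p^2T}{2\pi n}.
\]
For $\omega\ge\pi/2$ and $pT\le1$, we have $R\le\omega^2/(2D_1)+D_2/D_1^2=\frac12+O(T)$, uniformly in $\omega$. \qed

\section{Summary and conclusions}

We have proved that regenerative turning with a power-law force and surface memory has chaotic solutions, for every exponent $0<\alpha<1$ and all values of the natural frequency and damping. Contact loss is central to these motions, as the simulations of \cite{Lit02} suggested. A restitution law and an imposed waviness are not needed, because the cutting force produces the rebound and the tool produces the waves. Each cut leaves a ridge that is hit by the next one. The point of entry sets the exit velocity, and the long flight turns a small change of this velocity into a shift by whole revolutions. By (\ref{onset}), with positive damping the chip width at the onset of chaos is bounded above and below by constant multiples of the squared spindle speed.

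The result has limits. It concerns revolutions that are short compared with the natural period, wide chips, and vibrations that are large compared with the feed. It does not cover the parameter values simulated in \cite{Lit02}. The constant $\delta$ has not been evaluated, and we do not claim that $\Lambda$ is an attractor. Whether wide chips give chaos at every spindle speed remains open.

\end{document}
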